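\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\QURes}{\mathsf{QU\mbox{-}Res}}
\newcommand{\CPred}{\mathsf{CP{+}{\forall}red}}
\newcommand{\PCRred}{\mathsf{PCR{+}{\forall}red}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}

\title{Size, Cost, and Escapes:\\ Near-Optimal Lower Bounds for Random QBFs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Size-Cost-Capacity Theorem of Beyersdorff, Blinkhorn and Hinde bounds the size of refutations of a quantified Boolean formula (QBF) in terms of its \emph{cost}, the number of responses that the universal player needs. We strengthen this technique with a second semantic measure. An \emph{escape} is a set of existential variables on which any response announced in advance can be defeated. A QBF with $n$ disjoint escapes of size at most $v$ may have linear cost. Nevertheless, we show that it requires size $(3/2)^n$ in the QBF versions of resolution and Polynomial Calculus, and size $2^{n/\mathrm{polylog}\,v}$ in Cutting Planes with arbitrary coefficients. These bounds hold even when propositional reasoning is free.

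Our main application is to the random QBFs of the same authors, for which they proved a lower bound of $2^{\Omega(n^\epsilon)}$ in part of the parameter range. We obtain the optimal genuine bound $2^{\Theta(n)}$ for resolution and Polynomial Calculus, and the lower bound $2^{n/\mathrm{polylog}\,n}$ for Cutting Planes. The bounds hold up to a sharp threshold, beyond which all three systems have polynomial-size refutations. They also cover parameters for which the cost is only quadratic.
\end{abstract}

\section{Introduction}

\subsection{Genuine lower bounds and cost}

A line-based propositional proof system becomes a QBF proof system when it is equipped with universal reduction \cite{BBCP20}. In this way resolution, Cutting Planes and Polynomial Calculus with Resolution give rise to $\QURes$, $\CPred$ and $\PCRred$. A lower bound for such a system is called \emph{genuine} if it survives when every sound propositional inference is allowed as a single step \cite{BHP20}. Refutations of this more liberal kind are called \emph{semantic}.

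Beyersdorff, Blinkhorn and Hinde \cite{BBH19} found a technique that yields genuine lower bounds for all three systems. Their Size-Cost-Capacity Theorem states that every semantic refutation $\pi$ of a QBF $\Phi$ satisfies
\[
|\pi|\ \ge\ \cost(\Phi)/\mathrm{capacity}(\pi).
\]
It gives $|\pi|\ge\cost(\Phi)$ in $\QURes$ and $\CPred$, and $|\pi|\ge\sqrt{\cost(\Phi)}$ in $\PCRred$.

\subsubsection*{Random formulas}
Their principal application is the random QBF $Q(n,m,c)$. This is a disjunction of $n$ independent components, each with $n$ existential variables, $m$ universal variables and $cn$ clauses. For $1<c<2$ and $m\le(1-\epsilon)\log_2 n$, they show that with high probability it requires size $2^{\Omega(n^\epsilon)}$ in all three systems.

This bound degrades as $m$ grows, and some such loss is unavoidable for an argument based on cost. Almost every component needs more than one response, but the costs of the components do not multiply. We show that refutation size is exponential in the number of components all the same.

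\subsection{Our contributions}

\subsubsection*{A. A lower bound beyond cost}
We call a set of existential variables an \emph{escape} if every fixed universal response loses to some assignment to that set (Definition~\ref{def:escape}). Our main result (Theorem~\ref{thm:main}) states that, if $\Phi$ has a family $\Y$ of $n$ disjoint escapes of size at most $v$, then its semantic refutations satisfy
\begin{align*}
|\pi| &\ge (3/2)^n\cdot\cost(\Phi/\Y) &&\text{in $\QURes$ and $\PCRred$,}\\
\log(2|\pi|) &= \Omega\big(n/\log^{24}(2v)\big) &&\text{in $\CPred$.}
\end{align*}
Here $\cost(\Phi/\Y)\ge1$ is the cost that remains when the escapes are handed to the universal player. For $n=0$ and three quantifier blocks, the first line is the cost bound of \cite{BBH19}, without the square root for $\PCRred$. Each further escape contributes a factor $3/2$, whether or not it raises the cost.

\subsubsection*{B. The complexity of random QBFs}
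Suppose that $m/\log_2 n\to a$. There is an explicit threshold $c^*(a)$, equal to $2$ for $a\le1$, such that the following holds with high probability (Theorem~\ref{thm:random}).
\begin{itemize}
\item For $1<c<c^*(a)$, the smallest semantic refutations of $Q(n,m,c)$ have size $2^{\Theta(n)}$ in $\QURes$ and $\PCRred$, and size between $2^{n/\mathrm{polylog}\,n}$ and $2^{O(n)}$ in $\CPred$.
\item For $c>c^*(a)$, all three systems have refutations of polynomial size.
\end{itemize}
For every fixed $\epsilon<1$, this improves the bound $2^{\Omega(n^\epsilon)}$ in all three systems. When $a>0$, no estimate of the cost could give our bounds (Proposition~\ref{prop:cost}). For example, with $c=3/2$ and $m=\lfloor2\log_2 n\rfloor$ the formulas are exponentially hard, yet their cost is $O(n^2)$. We have not been able to remove the polylogarithmic loss for Cutting Planes.

\subsection{Relation to previous work}

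Since \cite{BBH19}, genuine hardness for bounded alternation has been characterised by decision lists, both for $\QURes$ \cite{BBMP23} and for QBF Polynomial Calculus \cite{BHKS24}. These papers derive size-width and size-degree relations, which give bounds of the shape $\exp(w^2/N)$ up to logarithmic factors. Here $w$ is the width or degree, and $N$ counts existential variables. For $Q(n,m,c)$ we have $w=O(n)$ and $N\ge n^2$, so these relations give nothing. We know of no earlier improvement of the bound $2^{\Omega(n^\epsilon)}$.

Strategy extraction for $\CPred$ produces linear decision lists \cite{BCMS18}. The standard lower-bound method for such lists fixes a bipartition of the variables and finds a large monochromatic rectangle \cite{IW10,CMMS20}; see also \cite{MS21}. This cannot prove our theorem, because formulas with many escapes can have very large monochromatic rectangles under every bipartition (Example~\ref{ex:ne}).

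We use several known ideas. For $\QURes$ and $\PCRred$ we combine random restrictions (cf.\ \cite{BP96,Ros21}) with the linear-algebra argument for capacity in \cite{BBH19}. For $\CPred$, the repeated removal of small extreme sets comes from \cite{IW10,CMMS20}. The second-moment step in Lemma~\ref{lem:flip} resembles proofs of the spread lemma \cite{ALWZ21,MNSZ22}. Lemma~\ref{lem:write} is an integer analogue of coding for memories with defective cells \cite{KT74}, built from expanders as in \cite{SS96}. The function $c^*$ is the truth threshold for random (1,2)-QSAT found by Creignou, Daud\'e, Egly and Rossignol \cite{CDER15}.

\subsection{Organisation of the paper}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:escapes} introduces escapes and states the main theorem, whose two parts are proved in Sections~\ref{sec:pcr} and~\ref{sec:cp}. Section~\ref{sec:random} treats random formulas, and Section~\ref{sec:conclusions} lists open problems.

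\section{Preliminaries}\label{sec:prelims}

Logarithms are to base $2$. We write $\langle X\rangle$ for the set of assignments to a set $X$ of variables, and use square brackets for restriction.

\subsection{Proof systems}
The lines of $\QURes$ are clauses, and those of $\CPred$ are linear inequalities. In both systems, size is the number of lines. The lines of $\PCRred$ are equations $f=0$ over an arbitrary field, where each monomial of $f$ is a product of literals with values in $\{0,1\}$. Here size is the total number of monomials.

A \emph{semantic refutation} \cite{BBH19} of a QBF with matrix $\phi$ is a sequence of lines ending with the false line $\bot$, in which each line is
\begin{itemize}
\item an axiom, that is, the translation of a clause of $\phi$ or a Boolean axiom;
\item entailed by the preceding lines; or
\item equivalent to $L[\beta]$, where $L$ is an earlier line, $\beta$ is a partial assignment to a universal block, and $L$ has no variables to the right of that block.
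\end{itemize}
Every ordinary refutation is a semantic one. Both $\CPred$ and $\PCRred$ p-simulate $\QURes$.

\subsection{Responses and strategy extraction}
We work with false QBFs of the form $\Phi=\exists X\,\forall U\,\exists T\cdot\phi$. The results apply to other prefixes by moving all universal variables into the last universal block, as in \cite[Section~8]{BBH19}. A semantic refutation remains one under this change.

A response $\beta\in\langle U\rangle$ \emph{beats} $\alpha\in\langle X\rangle$ if $\phi[\alpha\cup\beta]$ is unsatisfiable. The \emph{cost} of $\Phi$ is the least size of a set of responses such that every $\alpha$ is beaten by one of them.

The \emph{outer lines} of a refutation are those with no variable from $T$. We list them in order as $L_1,\dots,L_s$, so that $L_s=\bot$. The next lemma is the usual strategy extraction.

\begin{lem}\label{lem:extract}
If $L_1[\alpha],\dots,L_{k-1}[\alpha]$ are tautologies and $\beta$ falsifies $L_k[\alpha]$, then $\beta$ beats $\alpha$.
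\end{lem}

\begin{proof}
Suppose that some extension of $\alpha\cup\beta$ satisfies $\phi$. By induction it satisfies every line up to and including $L_k$. This is clear for axioms and entailments. The premise of a reduction is some $L_j$ with $j<k$, which is a tautology under $\alpha$, and so the conclusion is too. This contradicts the choice of $\beta$.
\end{proof}

\section{The Size-Cost-Escape Theorem}\label{sec:escapes}

\begin{defi}[escape]\label{def:escape}
A set $Y\subseteq X$ is an \emph{escape} of $\Phi$ if for every $\beta\in\langle U\rangle$ there is some $z\in\langle Y\rangle$ such that $\beta$ beats no extension of $z$. We say that $z$ \emph{evades} $\beta$.
\end{defi}

\begin{defi}[residual cost]
Let $\Y=\{Y_1,\dots,Y_n\}$ be a family of pairwise disjoint escapes, and let $X_0=X\setminus\bigcup_iY_i$. Then $\cost(\Phi/\Y)$ is the least size of a set $B\subseteq\langle U\rangle$ such that every assignment to $X_0$ has an extension to $X$ that is beaten by a member of $B$.
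\end{defi}

\begin{thm}[Size-Cost-Escape]\label{thm:main}
Let $\Y$ be a family of $n$ pairwise disjoint escapes of $\Phi$, each of size at most $v$, and let $\pi$ be a semantic refutation of $\Phi$.
\begin{enumerate}
\item[(a)] In $\QURes$, and in $\PCRred$ over any field, $|\pi|\ge(3/2)^n\cdot\cost(\Phi/\Y)$.
\item[(b)] In $\CPred$, $\log(2|\pi|)\ge n/(C\log^{24}(2v))$, where $C$ is an absolute constant.
\end{enumerate}
\end{thm}

We have not optimised the exponent $24$. The following example shows how far these bounds can exceed the cost.

\begin{exa}\label{ex:ne}
Consider the formula
\[
\exists (y_{ij})_{i\in[n],j\in[v]}\ \forall (u_{ij})_{i\in[n],j\in[v]}\ \exists t_1\cdots t_n\cdot
\bigwedge_{i,j}\big(t_i\to(y_{ij}\leftrightarrow u_{ij})\big)\wedge\bigvee_i t_i .
\]
Viewing assignments as $n\times v$ matrices, $\beta$ beats $\alpha$ exactly when they differ in every row. Hence each row is an escape. If $2^v>n$, the cost is at most $n+1$: take $n+1$ distinct strings and repeat each of them in all rows. Using only the first column, one obtains a $\QURes$ refutation of size $O(2^n)$. So part~(a) is optimal up to the base of the exponential.

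Under any bipartition of the $y$ variables, one side holds at least half of each row. Requiring these parts to differ from a fixed $\beta$ gives a rectangle of density at least $1-n2^{-v/2}$ on which $\beta$ always wins.
\end{exa}

\section{Resolution and Polynomial Calculus}\label{sec:pcr}

We assign some escapes at random and leave the others free. Every surviving line that is used in strategy extraction must then have a monomial that mentions all the free escapes.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
A clause is equivalent to an equation with one monomial, so it suffices to treat $\PCRred$. Let the outer lines be $f_1=0,\dots,f_s=0$.

Define a random restriction $\rho$ independently on each $Y_i$. With probability $1/3$ leave $Y_i$ free, and otherwise assign it uniformly. Call a monomial \emph{full} if $\rho$ sets none of its factors to $0$ and it mentions every free escape. If a monomial does not mention $Y_i$, the condition for $Y_i$ holds with probability $2/3$. If it does, the condition holds with probability at most $\frac13+\frac23\cdot\frac12=\frac23$. We can therefore fix $\rho$ such that
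\[
M_1+\dots+M_s\le(2/3)^n|\pi|,
\]
where $M_k$ is the number of full monomials of $f_k$. Let $I$ index the free escapes.

Let $\mathcal N$ be the span of those functions on $\prod_{i\in I}\langle Y_i\rangle$ that are independent of at least one argument. If $I=\emptyset$, then $\mathcal N=\{0\}$. We claim:
\begin{quote}
$(*)$ Let $z_i\in\langle Y_i\rangle$ for $i\in I$. If $f\in\mathcal N$ vanishes at every $y$ that has $y_i=z_i$ for some $i$, then $f=0$.
\end{quote}
Indeed, let $y^S$ be obtained from $y$ by substituting $z_i$ for $y_i$ for all $i\in S$. The sum $\sum_{S\subseteq I}(-1)^{|S|}f(y^S)$ is zero because $f\in\mathcal N$, and it equals $f(y)$ by the vanishing hypothesis.

For each $k$, associate with a response $\beta$ the vector of values that it gives to the universal parts of the $M_k$ full monomials of $f_k$. Choose a set $B_k$ of at most $M_k$ responses whose vectors span all of these vectors.

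Now let $\alpha_0\in\langle X_0\rangle$, and take the least $k$ such that $f_k[\alpha_0\cup\rho]$ is not the zero function. Put $f^\beta=f_k[\alpha_0\cup\rho\cup\beta]$. By Lemma~\ref{lem:extract}, $f^\beta(y)\ne0$ implies that $\beta$ beats $\alpha_0\cup\rho\cup y$. In particular, $f^\beta(y)=0$ whenever some $y_i$ evades $\beta$. Some $f^\beta$ is non-zero, and by $(*)$ it lies outside $\mathcal N$.

Monomials that are not full contribute only elements of $\mathcal N$. Hence $f^\beta$ modulo $\mathcal N$ is a linear function of the vector associated with $\beta$. It follows that $f^\beta\notin\mathcal N$ for some $\beta\in B_k$, and this $\beta$ beats an extension of $\alpha_0$. Thus $\cost(\Phi/\Y)\le|\bigcup_kB_k|\le(2/3)^n|\pi|$.
\end{proof}

\section{Cutting Planes}\label{sec:cp}

A random restriction need not simplify a linear inequality, so this case needs a different argument. We construct one assignment for each outer line, in a way that depends on the whole refutation.

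\subsection{Dominant sequences}

\begin{defi}[dominant sequence]
Given linear forms $w_1,\dots,w_s$ on $\mathbb R^{n\times v}$, a sequence of matrices $p_1,\dots,p_s\in\{0,1\}^{n\times v}$ is \emph{dominant} if $w_k(p_k)\ge w_k(p_j)$ whenever $k<j$.
\end{defi}

\begin{prop}\label{prop:dominant}
There is a constant $C_0$ with the following property. Let $n\ge C_0\log^{23}(2v)\log(2sv)$. For all linear forms $w_1,\dots,w_s$ and all $z_1,\dots,z_s\in\{0,1\}^{n\times v}$, there is a dominant sequence in which each $p_k$ agrees with $z_k$ on at least one whole row.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b), assuming Proposition~\ref{prop:dominant}]
Fix the variables of $X_0$ arbitrarily. Pad each escape with dummy variables to size $v$, so that an assignment to the escapes is a matrix $p\in\{0,1\}^{n\times v}$.

Write each outer line $L_k$ as a `$\ge$' inequality and, as in \cite{BBH19}, let $\beta_k$ minimise its universal part. There are then a linear form $w_k$ and a number $\theta_k$ with the following property. If $w_k(p)\le\theta_k$ then $L_k[p]$ is a tautology, and otherwise $\beta_k$ falsifies $L_k[p]$. Let $z_k$ be a matrix each of whose rows evades $\beta_k$.

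Suppose that Proposition~\ref{prop:dominant} applies, and take the least $k$ with $w_k(p_k)>\theta_k$. It exists because $L_s=\bot$. For $j<k$ we have $w_j(p_k)\le w_j(p_j)\le\theta_j$. By Lemma~\ref{lem:extract}, $\beta_k$ beats $p_k$. But a row of $p_k$ evades $\beta_k$, a contradiction. Therefore
\[
n<C_0\log^{23}(2v)\log(2sv)\le C_0\log^{24}(2v)\log(2|\pi|).\qedhere
\]
\end{proof}

We build the dominant sequence backwards. To obtain $p_k$, we take the later matrix with the largest value of $w_k$ and overwrite one of its rows without lowering that value. Lemma~\ref{lem:flip} shows that most single bits can be flipped, with any loss recovered in rows reserved for this purpose. Lemma~\ref{lem:write} encodes a row by bits so redundantly that it can be overwritten even when a few of them cannot be flipped.

\subsection{Flipping a single coordinate}

Let $\prec_1,\dots,\prec_s$ be linear orders on $\{0,1\}^g$, and let $\{0,1\}^g=A_0\supseteq A_1\supseteq\dots\supseteq A_s$. Given $I\subseteq[g]$, $k\in[s]$ and $x\in A_k$, call $i\in I$ \emph{blocked} if there is no $y\in A_{k-1}$ with $y\succ_kx$ that differs from $x$ at $i$ and agrees with $x$ on $I\setminus\{i\}$.

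\begin{lem}\label{lem:flip}
Let $K\ge2^{16}$ and $q\ge1$ be integers, let $t=Kq$ and $g=K^4t$, and let $s\le2^q$. For any $s$ linear orders on $\{0,1\}^g$, the sets $A_k$ can be chosen so that
\begin{enumerate}
\item[(i)] $A_s$ omits fewer than $2^{g-t}$ points;
\item[(ii)] all but a fraction $s2^{-q}$ of the $t$-sets $I\subseteq[g]$ have the property that, for every $k$ and every $x\in A_k$, fewer than $28q$ indices are blocked.
\end{enumerate}
\end{lem}

\begin{proof}
Put $h=2^{g-Kt}$ and $h'=2^{g-3Kt}$. To obtain $A_k$, remove from $A_{k-1}$, for every assignment $\sigma$ to $t$ coordinates, the $h$ points of $A_{k-1}$ extending $\sigma$ that are largest under $\prec_k$ (or all of them, if there are fewer). In total we remove at most
\[
s\binom gt2^th\le(4eK^4)^t\,2^{g-Kt}<2^{g-t}
\]
points, which proves (i).

For (ii), fix $k$ and write $A=A_{k-1}$ and ${\prec}={\prec_k}$. Call $I$ \emph{bad} if some $x\in A_k$ has at least $28q$ blocked indices, and let $\eta$ be the fraction of $t$-sets that are bad. It suffices to show that $\eta\le2^{-q}$.

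For each bad $I$, fix such an $x$. Let $\sigma_I=x|_I$ and $V_I=\{y\in A:y\succ x\}$, and call the blocked indices the \emph{marks} of $I$. Since $x$ was not removed, at least $h$ points of $V_I$ extend $\sigma_I$.

Let $\tau$ be a uniform assignment to a uniformly random set of $Kt$ coordinates. Let $\F$ be the family of bad sets $I$ such that $\tau$ extends $\sigma_I$ and at least $h'$ points of $V_I$ extend $\tau$. Define
\[
R=\frac{2^t|\F|}{\binom{Kt}{t}},\qquad
W=\frac{4^t}{\binom{Kt}{t}^2}\sum_{I,I'\in\F}2^{|I\cap I'|},
\]
so that $R^2\le W$. We bound $\E R$ from both sides.

\medskip\noindent\emph{Step 1: $\E R\ge2^{-q}\eta$.}
A uniform $t$-subset $I$ of $\dom(\tau)$ is a uniform $t$-subset of $[g]$. If it is bad, $\tau$ extends $\sigma_I$ with probability $2^{-t}$. So it suffices to show, for a fixed bad $I$, that a uniform extension $\tau$ of $\sigma_I$ has $I\in\F$ with probability at least $2^{-q}$.

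Reveal the additional coordinates and their values one at a time, in random order. Let $V$ be the set of points of $V_I$ that extend the current assignment. Call a coordinate \emph{balanced} if each of its two values is taken by at least a quarter of $V$. As long as only balanced coordinates have been chosen, $|V|\ge h4^{-Kt}=h'$. An unbalanced coordinate has entropy less than $5/6$ under the uniform distribution on $V$. By subadditivity of entropy there are at most $18Kt$ of them. There are fewer than $Kt=K^2q$ steps, so all the chosen coordinates are balanced with probability at least
\[
\Big(1-\frac{18Kt}{g-Kt}\Big)^{K^2q}\ge\Big(1-\frac{18K^2}{K^3-1}\Big)^q\ge2^{-q}.
\]

\medskip\noindent\emph{Step 2: $\E W\le2^{5q}$.}
Given $\dom(\tau)$, two of its $t$-subsets $I,I'$ both belong to $\F$ with probability at most $2^{-|I\cup I'|}=4^{-t}2^{|I\cap I'|}$. For independent uniform $t$-subsets $I,I'$ of $\dom(\tau)$, we therefore have
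\[
\E W\le\E\,4^{|I\cap I'|}=\E\sum_{S\subseteq I\cap I'}3^{|S|}\le(1+3/K)^t\le e^{3q}\le2^{5q}.
\]

\medskip\noindent\emph{Step 3: degenerate assignments are rare.}
For $Q\subseteq\dom(\tau)$, let $\tau\setminus Q$ be $\tau$ with the coordinates in $Q$ unassigned. Call $\tau$ \emph{degenerate} if there is a $q$-set $Q\subseteq\dom(\tau)$ such that at least $h'$ points of $A$ extend $\tau\setminus Q$, and the $h'$ largest of them all extend $\tau$.

A set of $h'$ points is constant on at most $3Kt$ coordinates. Generating $\tau\setminus Q$ before $Q$ and taking a union bound, we see that $\tau$ is degenerate with probability at most
\[
\binom{Kt}{q}\Big(\frac{3Kt}{g-Kt}\Big)^q\le\Big(\frac{3eK^2}{K^3-1}\Big)^q\le2^{-12q}.
\]

\medskip\noindent\emph{Step 4: if $\tau$ is not degenerate, then $R^2\le2^{-12q}W$.}
Assume $\F\neq\emptyset$ and put $\F_0=\F$. Suppose that some $I_j\in\F_{j-1}$ has a mark $i_j$ that lies in at most half of the members of $\F_{j-1}$. Then let $\F_j$ consist of the members that avoid $i_j$, and repeat.

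Suppose that this process runs for $q$ steps. The set $Q=\{i_1,\dots,i_q\}$ has size $q$, and $I_j\cap Q\subseteq\{i_j,\dots,i_q\}$. The sets $V_{I_j}$ are upper sets of $(A,\prec)$, so they are nested. Let $V$ be the smallest of them. At least $h'$ points of $V$ extend $\tau$.

Every $y\in V$ that extends $\tau\setminus Q$ also extends $\tau$. Otherwise, take the largest $j$ such that $y$ and $\tau$ differ at $i_j$. Then $y\in V_{I_j}$, and $y|_{I_j}$ differs from $\sigma_{I_j}$ exactly at $i_j$, although $i_j$ is a mark. Since $V$ is an upper set, it follows that $\tau$ is degenerate, a contradiction.

So the process stops at a family $\F'$ with $|\F'|\ge2^{-q}|\F|$, in which every mark of every member lies in more than half of the members. Two independent uniform members of $\F'$ share at least $14q$ elements on average. By Jensen's inequality, $W\ge4^{-q}2^{14q}R^2$, as claimed.

\medskip
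We now split $\E R$ according to whether $\tau$ is degenerate, and apply the Cauchy--Schwarz inequality:
\[
2^{-q}\eta\le\E R\le\sqrt{2^{-12q}\,\E W}+2^{-6q}\sqrt{\E W}\le2\cdot2^{-7q/2}\le2^{-2q}.\qedhere
\]
\end{proof}

\subsection{Writing with stuck units}

Put
\[
J=\lceil\log v\rceil+1,\qquad b=20J,\qquad D=4Jb,\qquad N_l=2^{J-l}\quad(l\in[J]).
\]
For each \emph{level} $l\in[J]$ we choose $D$ partitions of $[v]$, called \emph{layers}, each with at most $100JN_l$ parts. The parts are non-empty and are called \emph{units}. Units of different layers are regarded as distinct. An element $j\in[v]$ is \emph{$l$-crowded} by $Z\subseteq[v]$ if more than $b$ of the $D$ level-$l$ units containing $j$ meet $Z\setminus\{j\}$.

\begin{lem}\label{lem:layers}
The layers can be chosen so that, for every $l$ and every $Z$ with $|Z|\le N_l$, fewer than $N_l/8$ elements are $l$-crowded by $Z$.
\end{lem}

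\begin{proof}
Fix $l$, and put $N=N_l$ and $r=\lceil N/8\rceil$. In each layer, place every element independently in one of $100JN$ buckets. Fix sets $Z$ and $S$ with $|Z|\le N$ and $|S|=r$. Place the elements of $Z\setminus S$ first, and then make the $rD$ placements for $S$ one at a time. Each of these lands in an occupied bucket with conditional probability at most $1/(50J)$.

If all of $S$ is crowded by $Z$, then more than $br$ of these placements end up in shared buckets. At least half of those land in a bucket that is already occupied. This has probability at most
\[
\binom{rD}{br/2}(50J)^{-br/2}\le(8e/50)^{br/2}\le2^{-10Jr}.
\]
There are at most $(v+1)^{N+r}\le2^{9Jr}$ pairs $(Z,S)$, so a union bound completes the proof.
\end{proof}

Fix such layers. A \emph{state} $\xi$ gives each unit a value in $\{-1,0,1\}$. Let $S_l(j)$ be the sum of the values of the units of level at most $l$ that contain $j$, with $S_0(j)=0$. The state is \emph{legal} if
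\[
|S_l(j)|\le Jb+1\quad\text{and}\quad S_J(j)\in\{0,1\}\qquad\text{for all $l$ and $j$.}
\]
It then \emph{represents} the string $S_J\in\{0,1\}^v$. The zero state is legal.

\begin{lem}\label{lem:write}
Let $\xi$ be a legal state, and let at most $N_l/8$ units of each level $l$ be declared \emph{stuck}. Then every $z\in\{0,1\}^v$ is represented by a legal state that agrees with $\xi$ on the stuck units.
\end{lem}

\begin{proof}
We first find sets $[v]=Z_1\supseteq Z_2\supseteq\dots\supseteq Z_{J+1}=\emptyset$ such that, for each $l$,
\begin{enumerate}
\item[(1)] every stuck unit of level $l$ meets $Z_{l+1}$;
\item[(2)] every element that is $l$-crowded by $Z_l$ lies in $Z_{l+1}$.
\end{enumerate}
Choose a representative element from each stuck unit. Start with empty sets $F_1,\dots,F_J$, and throughout let $Z_1=[v]$ and $Z_{l+1}=F_l\cup\dots\cup F_J$. Repeatedly replace some $F_l$ by the set consisting of the level-$l$ representatives and the elements that are $l$-crowded by the current $Z_l$. The sets only grow, so the process reaches a fixed point, which satisfies (1) and (2).

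The bounds $|F_l|\le N_l/4$ hold throughout. Indeed, they imply $|Z_{l+1}|<N_l/2$, and hence $|Z_l|\le N_l$ for every $l\in[J]$. Lemma~\ref{lem:layers} then shows that the next replacement preserves them. In particular $|Z_{J+1}|<1/2$, so $Z_{J+1}=\emptyset$.

Call a level-$l$ unit \emph{private to $j$} if $j\in Z_l\setminus Z_{l+1}$ and $j$ is its only element in $Z_l$. Set every level-$l$ unit that misses $Z_l$ to zero. Keep the old value of every non-private level-$l$ unit that meets $Z_l$. The kept units include all those that meet $Z_{l+1}$, and so, by (1), all stuck units.

We assign the private units for $l=J,J-1,\dots,1$ in turn. Consider $j\in Z_l\setminus Z_{l+1}$ and the units that contain it.
\begin{itemize}
\item At each level $l'<l$, these units meet $Z_{l'+1}$ and keep their values. So $S_{l'}(j)$ is unchanged.
\item At each level $l'>l$, their values are already determined. By (2), at most $b$ of them meet $Z_{l'}$, and the others are zero.
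\item At level $l$, by (2), all but at most $b$ of them are private to $j$.
\end{itemize}
The units not private to $j$ therefore contribute at most $2Jb+1$ to $S_J(j)$ in absolute value. At least $D-b\ge2Jb+2$ units are private to $j$, so we can assign them to make $S_J(j)=z_j$. For $l'\ge l$ we then have $|S_{l'}(j)|\le1+(J-l')b$. Hence the new state is legal and represents $z$.
\end{proof}

\subsection{Construction of the sequence}

\begin{proof}[Proof of Proposition~\ref{prop:dominant}]
A \emph{node} is a pair $\nu=(u,\pm)$ consisting of a unit and a sign. There are at most $2JDv$ nodes. Put
\[
K=2^{22}J^4,\qquad q=\lceil\log(2JDvs)\rceil+1,\qquad t=Kq,\qquad g=K^4t.
\]
Since $2JDg=O(J^{23}\log(2sv))$, we may assume that $n\ge2JDg$.

\medskip\noindent\emph{Choice of rows.}
Choose pairwise disjoint sets of rows uniformly at random: a set $I$ of size $t$, and a set $G_{\lambda,\pm}$ of size $g-t$ for each layer $\lambda$ and each sign. For a node $\nu=(u,\pm)$ with $u$ in layer $\lambda$, put $R_\nu=I\cup G_{\lambda,\pm}$. For $x\in\{0,1\}^{R_\nu}$, let $\iota_\nu(x)$ be the matrix with entry $x(i)$ at each position $(i,j)\in R_\nu\times u$ and zeros elsewhere.

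For each $k$, order $\{0,1\}^{R_\nu}$ by the value of $w_k(\iota_\nu(x))$, breaking ties lexicographically. Let $A^\nu_0\supseteq\dots\supseteq A^\nu_s$ be the sets given by Lemma~\ref{lem:flip} for these orders. They depend on our random choices only through $R_\nu$, and given $R_\nu$ the set $I$ is a uniform $t$-subset of it. Since $2JDv\cdot s2^{-q}<1$, we can fix the choices so that $I$ has the property in Lemma~\ref{lem:flip}(ii) at every node.

\medskip\noindent\emph{Configurations.}
A \emph{configuration} $\mathbf x$ consists of a point $x_\nu\in\{0,1\}^{R_\nu}$ for each node, such that for every $i\in I$ the state
\[
\xi_i(u)=x_{u,+}(i)+x_{u,-}(i)-1
\]
is legal. Its matrix is $p(\mathbf x)=\sum_\nu\iota_\nu(x_\nu)-O$, where $O$ has entry $JD$ throughout the rows of $I$ and zeros elsewhere.

This matrix is Boolean. A row $i\in I$ is the string represented by $\xi_i$, because each element of $[v]$ lies in exactly $JD$ units. Each entry in a row of $G_{\lambda,\pm}$ is supplied by exactly one node. All other rows are zero.

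Call $\mathbf x$ \emph{$k$-alive} if $x_\nu\in A_k^\nu$ for every $\nu$. By Lemma~\ref{lem:flip}(i), each $A_s^\nu$ contains points with any prescribed values on $I$. So there is an $s$-alive configuration $\mathbf x^{s+1}$ in which every $\xi_i$ is the zero state.

\medskip\noindent\emph{The backward induction.}
For $k=s,\dots,1$ we construct a $(k-1)$-alive configuration $\mathbf x^k$. Let $\mathbf x$ maximise $w_k(p(\mathbf x))$ among $\mathbf x^{k+1},\dots,\mathbf x^{s+1}$. All of these are $k$-alive.

Call a unit $u$ \emph{stuck in row $i\in I$} if $i$ is blocked, with respect to $k$, for $x_{u,+}$ or for $x_{u,-}$. Each unit is stuck in at most a fraction $56/K$ of the rows of $I$. Level $l$ has at most $100JDN_l=8000J^3N_l$ units. Averaging over $i\in I$, we find a row $i$ with
\[
\sum_{l=1}^J\frac{\#\{\text{level-$l$ units stuck in row $i$}\}}{N_l}\le8000J^4\cdot\frac{56}{K}\le\frac18 .
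\]
By Lemma~\ref{lem:write}, there is a legal state $\xi'$ that represents row $i$ of $z_k$ and agrees with $\xi_i$ on the stuck units. We can pass from $\xi_i$ to $\xi'$ by flipping the bit $x_\nu(i)$ at certain nodes $\nu$ of units that are not stuck.

At each of these nodes, $i$ is not blocked. So we can replace $x_\nu$ by a point of $A^\nu_{k-1}$ that is larger in the $k$th order, differs from $x_\nu$ at $i$, and agrees with it on $I\setminus\{i\}$. The states of the other rows of $I$ do not change, so the result is a $(k-1)$-alive configuration $\mathbf x^k$.

Row $i$ of $p(\mathbf x^k)$ equals row $i$ of $z_k$. By linearity, $w_k(p(\mathbf x^k))\ge w_k(p(\mathbf x))\ge w_k(p(\mathbf x^j))$ for all $j>k$. Hence $p_k=p(\mathbf x^k)$ is the required sequence.
\end{proof}

\section{Randomly generated formulas}\label{sec:random}

\begin{defi}[\cite{BBH19}]
For $i\in[n]$, let $Y_i$ and $U_i$ be pairwise disjoint sets of $n$ and $m\ge1$ variables respectively. Consider the clauses made of two literals on distinct variables of $Y_i$ (the \emph{body}) and one literal on $U_i$ (the \emph{label}). Independently for each $i$, let $\psi_i$ be a uniformly random set of $\lfloor cn\rfloor$ such clauses. Then
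\[
Q(n,m,c)=\exists Y_1\cdots Y_n\,\forall U_1\cdots U_n\,\exists t_1\cdots t_n\cdot\bigwedge_{i=1}^n\bigwedge_{C\in\psi_i}(\neg t_i\vee C)\wedge\bigvee_{i=1}^nt_i .
\]
\end{defi}

The function $H(c)=\log c+(2/c-1)\log(2-c)$ increases from $0$ to $1$ on the interval $(1,2)$. Following \cite{CDER15}, put $c^*(a)=2$ for $0\le a\le1$, and for $1<a<\infty$ let $c^*(a)$ be the root of $aH(c)=1$. We also put $c^*(\infty)=1$.

\begin{thm}\label{thm:random}
Let $c>1$ be a constant, and let $m/\log n\to a\in[0,\infty]$. With high probability $Q(n,m,c)$ is false, has semantic refutations of size $2^{O(n)}$ in all three systems, and satisfies the following.
\begin{enumerate}
\item[(a)] If $c<c^*(a)$, every semantic refutation has size at least $(3/2)^{n-o(n)}$ in $\QURes$ and $\PCRred$, and size $2^{\Omega(n/\log^{24}n)}$ in $\CPred$.
\item[(b)] If $c>c^*(a)$, there are ordinary refutations of size $n^{O(1)}$ in all three systems.
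\end{enumerate}
\end{thm}

\subsection{A single component}

We first study one component $\psi$ on variables $Y$ and $U$. We use the following consequence of \cite[Theorem~1.1]{BBCKW01}. For fixed $\epsilon>0$, a uniformly random set of at least $(1+\epsilon)n$ distinct 2-clauses on $n$ variables is satisfiable with probability $e^{-\Omega(n)}$.

\begin{lem}\label{lem:robust}
For all constants $c,\epsilon>0$ there is some $\delta>0$ with the following property. Let $\Lambda$ be a set of labels with $c|\Lambda|/(2m)\ge1+4\epsilon$. With probability $1-e^{-\Omega(n)}$, every assignment to $Y$ falsifies the bodies of at least $\delta n$ clauses of $\psi$ with labels in $\Lambda$.
\end{lem}

\begin{proof}
By Hoeffding's inequality, at least $(1+3\epsilon)n$ clauses have labels in $\Lambda$, except with probability $e^{-\Omega(n)}$. If the clauses are drawn one at a time, each repeats an earlier body with conditional probability $O(1/n)$. So the probability of $\epsilon n$ repetitions is at most $2^{cn}O(1/n)^{\epsilon n}$.

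We may thus assume that the clauses with labels in $\Lambda$ have at least $(1+2\epsilon)n$ distinct bodies. By symmetry, the set of these bodies is uniformly distributed given its size. List them in random order and delete those in any fixed $\lfloor\delta n\rfloor\le\epsilon n$ positions. The remainder is satisfiable with probability $e^{-\Omega(n)}$, with an implied constant independent of $\delta$. For small $\delta$, a union bound over the deleted positions gives the result.
\end{proof}

The next lemma is the threshold theorem of \cite{CDER15} in the form that we need. We give a proof along their lines, because we allow any sequence $m$ and need an explicit error bound above the threshold.

\begin{lem}\label{lem:threshold}
Let $c>1$ and $m/\log n\to a$. If $c<c^*(a)$, then $\forall U\exists Y\cdot\psi$ is true with probability $1-o(1)$. If $c>c^*(a)$, it is false with probability $1-\exp(-n^{\Omega(1)})$.
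\end{lem}

\begin{proof}
Call a sequence of labels \emph{pure} if it contains no complementary pair, and let $P_\ell$ be the probability that $\ell$ independent uniform labels are pure. Pure sequences have exponential generating function $(2e^x-1)^m$. Hence, for fixed $1<d<2$,
\[
\Gamma(d):=\sum_{\ell\ge0}d^\ell P_\ell=m\int_0^\infty\big(e^{-y}(2e^{dy/2}-1)\big)^m\,\mathrm dy .
\]
The function $e^{-y}(2e^{dy/2}-1)$ is continuous and integrable. Its maximum is $2^{H(d)}$, attained where $e^{dy/2}=1/(2-d)$. For $a<\infty$, it follows that
\begin{equation}\label{eq:gamma}
\Gamma(d)=n^{aH(d)+o(1)}.
\end{equation}

\noindent\emph{Below the threshold.}
A false formula $\forall U\exists Y\cdot\psi$ contains a \emph{pure bicycle} \cite{CR92,CDER15}. This is a set of $\ell\ge3$ distinct clauses with pure labels and with bodies
\[
(y\vee y_1),\ (\neg y_1\vee y_2),\ \dots,\ (\neg y_{\ell-1}\vee y'),
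\]
where $y_1,\dots,y_{\ell-1}$ are literals on distinct variables and $y,y'$ are literals on those same variables. The expected number of pure bicycles is at most
\[
\sum_{\ell\le n+1}4\ell^2(2n)^{\ell-1}(2m)^\ell P_\ell\Big(\frac{c}{4m(n-1)}\Big)^\ell=O\big(\Gamma(d)/n\big)
\]
for any fixed $d\in(c,c^*(a))$. By \eqref{eq:gamma}, this is $o(1)$.

\medskip\noindent\emph{Above the threshold.}
If $c>2$, apply Lemma~\ref{lem:robust} to the $m$ labels falsified by a fixed response. Otherwise $a>1$, and we fix $c^*(a)<c_1<c_2<c$.

There is an even $\ell=O(\log n)$ with $c_1^\ell P_\ell\ge n$. For $a<\infty$ this follows from \eqref{eq:gamma}, since $P_\ell$ is non-increasing and at most $2^{m-\ell}$. For $a=\infty$, take $\ell=2\lceil\log n/\log c_1\rceil$ and use $P_\ell\ge(1-\ell/m)^\ell=n^{-o(1)}$. Let $\ell$ be the least such even number. Then $\ell\ge\log n$, and minimality gives
\begin{equation}\label{eq:minimal}
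P_{\ell-j}\le2c_1^{\,j}P_\ell\qquad(1\le j\le\ell).
\end{equation}

Include each possible clause independently with probability $p=c_2/(4mn)$. This produces at most $\lfloor cn\rfloor$ clauses, except with probability $e^{-\Omega(n)}$. By monotonicity it suffices to work in this model.

A \emph{snake} is specified by literals $y_1,\dots,y_{\ell-1}$ on distinct variables and a pure sequence of labels $u_1,\dots,u_\ell$. Its clauses are $\neg y_{i-1}\vee y_i\vee u_i$ for $i\in[\ell]$, where $y_0=y_\ell=\neg y_{\ell/2}$. Its bodies are contradictory, so any formula containing a snake is false. As a graph on the variables, a snake consists of two cycles of length $\ell/2$ with one common vertex. The expected number of snakes is
\[
\mu=(1-o(1))\,c_2^{\,\ell}P_\ell/(2n)=n^{\Omega(1)}.
\]
By Janson's inequality \cite[Theorem~2.18]{JLR00}, no snake appears with probability at most $\exp(-\mu/\Delta)$. Here $\Delta$ is the maximum, over snakes $A$, of $\sum_Bp^{|B\setminus A|}$, summed over the snakes $B$ that share a clause with $A$.

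Suppose that $B$ shares $j\ge1$ clauses with $A$, and that their bodies cover $j+r$ variables. The shared clauses form at most $r+2$ runs of consecutive positions in $B$. Each run is determined by its positions and a trail in the graph of $A$, which leaves $O(\ell^3)$ possibilities. There are at most $(2n)^{\ell-1-j-r}(2m)^{\ell-j}P_{\ell-j}$ ways to complete $B$. By \eqref{eq:minimal}, these snakes contribute at most
\[
\ell^{O(r+2)}(2n)^{-1-r}c_2^{\,\ell-j}P_{\ell-j}\ \le\ \mu\,\ell^{O(r+2)}(2n)^{-r}(c_1/c_2)^j .
\]
The terms with $r\ge1$ sum to at most $\mu n^{-1+o(1)}$. If $r=0$, the shared clauses contain a cycle, so $j\ge\ell/2$ and these terms sum to $\mu n^{-\Omega(1)}$. The only other case is $r=-1$ and $j=\ell$, where the left-hand side is $\ell^{O(1)}$. Thus $\mu/\Delta=n^{\Omega(1)}$.
\end{proof}

\subsection{Bounds on refutation size}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
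Apply Lemma~\ref{lem:robust} to the set of all labels. With high probability, for every $i$, every assignment to $Y_i$ falsifies the bodies of at least $\delta n$ clauses of $\psi_i$.

Choose $C_i\in\psi_i$ uniformly and independently for $i\in[n]$. The clause $C_1\vee\dots\vee C_n$ is entailed by the matrix, and it reduces to the disjunction of the bodies. Any fixed assignment to $\bigcup_iY_i$ falsifies the reduced clause with probability at least $(\delta/c)^n$. There are $2^{n^2}$ assignments, so some collection of $\lceil n^2(c/\delta)^n\rceil$ reduced clauses is unsatisfiable. This gives a semantic refutation of size $2^{O(n)}$ and width $O(n)$ whose lines are clauses. In particular, the formula is false.

(a) If $\forall U_i\exists Y_i\cdot\psi_i$ is true, then $Y_i$ is an escape. Indeed, given $\beta$, take an assignment to $Y_i$ that satisfies $\psi_i[\beta]$, set $t_i=1$, and set all other $t_j$ to $0$. By Lemma~\ref{lem:threshold} and Markov's inequality, with high probability $n-o(n)$ of the $Y_i$ are escapes. Now apply Theorem~\ref{thm:main} with $v=n$.

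(b) By Lemma~\ref{lem:threshold} and a union bound, with high probability there is, for every $i$, some $\beta_i\in\langle U_i\rangle$ such that the 2-CNF $\psi_i[\beta_i]$ is unsatisfiable. This 2-CNF has a resolution refutation of size $O(n^2)$. The same steps, applied to the original clauses, derive $\neg t_i\vee R_i$, where $R_i$ consists of universal literals falsified by $\beta_i$. Resolving these $n$ clauses with $\bigvee_it_i$ and applying universal reduction gives the empty clause. The other two systems p-simulate this $\QURes$ refutation.
\end{proof}

\subsection{The limits of cost}

Finally, we show that these lower bounds cannot be obtained from Size-Cost-Capacity when $a>0$.

\begin{prop}\label{prop:cost}
Let $1<c<2$, let $m/\log n\to a\in(0,\infty)$, and fix $0<\gamma<a(2-2/c)$. With high probability,
\[
\cost(Q(n,m,c))\le\lceil n^2\exp(2n^{1-\gamma})\rceil .
\]
\end{prop}

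\begin{proof}
Choose $\epsilon>0$ with $\gamma<a(2-2/c-\epsilon)$. Apply Lemma~\ref{lem:robust} to every component and every set of at least $(2/c+\epsilon)m$ labels. There are at most $n4^m=n^{O(1)}$ such pairs. So with high probability, for every $i$ and every assignment to $Y_i$, the clauses of $\psi_i$ with falsified bodies carry more than $(2-2/c-\epsilon)m$ distinct labels.

For large $n$, a uniform response falsifies one of these labels with probability at least $1-n^{-\gamma}$, independently for each $i$. It therefore beats any fixed assignment with probability at least $\exp(-2n^{1-\gamma})$. A union bound over the $2^{n^2}$ assignments shows that the stated number of responses suffices.
\end{proof}

For $c=3/2$ and $a=2$, we have $aH(c)<0.51$ and $a(2-2/c)=4/3$. So Theorem~\ref{thm:random}(a) applies although the cost is $O(n^2)$.

\section{Conclusions and Open Problems}\label{sec:conclusions}

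Cost measures how many responses a refutation must contain. Our results show that choosing among even a few responses can be exponentially hard when the existential player has many disjoint escapes. For the random formulas $Q(n,m,c)$, this accounts for hardness in all three systems up to the point where the formulas become easy.

\subsubsection*{Open Problems}
The main remaining question is whether $n$ disjoint escapes force $\CPred$ size $2^{\Omega(n)}$ regardless of their sizes. Our construction reserves separate rows for each layer, so tuning its parameters will not remove the dependence on $v$. We also do not know whether the residual cost can be included as a factor in Theorem~\ref{thm:main}(b). For the random formulas, the upper bound $2^{O(n)}$ concerns semantic refutations, and ordinary refutations may need to be larger. The critical case $c=c^*(a)$ is also open.

\end{document}
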